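# A direct kernel proof of the Măntoiu–Purice–Richard theorem on magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu, Purice and Richard proved that $h(-i\nabla-A)+V$, with $h$ elliptic and with anisotropic magnetic field and potential, is affiliated to a twisted crossed product. They deduced a formula for its essential spectrum and a non-propagation estimate. We give a short, self-contained proof of all three results under the original hypotheses. We show that a smooth compactly supported function of the operator has a kernel that, after removal of the magnetic phase, decays off the diagonal and extends continuously to infinity. The spectral results are read off from this kernel. The proof needs no magnetic symbolic calculus and no structure theory of crossed products.

## 1. The theorem

Let $X=\mathbb R^N$, $D=-i\nabla$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. Let $\mathcal S$ be the Schwartz space, and let $S^t$ be the class of smooth functions with $|\partial^\alpha f(p)|\le C_\alpha\langle p\rangle^{t-|\alpha|}$ for all $\alpha$. As in [MPR], the data are:

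- a unital, translation-invariant $C^*$-algebra $\mathcal A\supset C_0(X)$ of bounded uniformly continuous functions on $X$, not necessarily separable;
- a real closed 2-form $B$ whose components $B_{jl}$ lie in $\mathcal A$ and have bounded derivatives of all orders;
- a real potential $V\in\mathcal A$;
- a real symbol $h\in S^s$, $s>0$, with $h(p)\ge c\langle p\rangle^s$ for some $c>0$ and all large $|p|$.

Positivity of $s$ is implicit in [MPR]. The spectral formula is false for $h=1$ and $0\ne V\in C_0(X)$.

### The operators

Write $\mathcal A=C(\Omega)$, where $\Omega$ is a compactification of $X$. Translations extend to a continuous action $(\kappa,x)\mapsto\kappa+x$ on $\Omega$. The boundary $\Omega_\infty=\Omega\setminus X$ is compact and invariant. The *quasi-orbit* of $\kappa$ is $F_\kappa=\overline{\kappa+X}$.

By Taylor's formula, $x\mapsto B_{jl}(\cdot+x)$ is a smooth $\mathcal A$-valued function with bounded derivatives. Hence each $B(\kappa+\cdot)$ is a smooth closed form with bounded derivatives. Its vector potential
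$$A_{\kappa,l}(x)=\sum_j\int_0^1 t\,x_jB_{jl}(\kappa+tx)\,dt$$
has polynomially bounded derivatives. Put $\Lambda_\kappa(x,y)=\exp(-i\int_{[x,y]}A_\kappa)$, and define on $\mathcal S$
$$[\mathrm{Op}_\kappa(h)\phi](x)=\big[h(D)\big(\Lambda_\kappa(x,\cdot)\phi\big)\big](x),\qquad H_\kappa=\mathrm{Op}_\kappa(h)+V(\kappa+\cdot).$$
This is the magnetic Weyl quantization of $h$. The operator of interest is $H_0$, where $0\in X\subset\Omega$. The $H_\kappa$ with $\kappa\in\Omega_\infty$ are its *asymptotic operators*.

### The kernels

The flux of $B$ through a triangle defines
$$\omega(\kappa;u,v)=\exp\Big(-i\sum_{j,l}u_jv_l\int_{t_1,t_2\ge0,\ t_1+t_2\le1}B_{jl}(\kappa+t_1u+t_2v)\,dt_1dt_2\Big).$$
This is a smooth $\mathcal A$-valued function of $(u,v)$, of modulus one, with polynomially bounded derivatives. Stokes' theorem gives
$$\Lambda_\kappa(x,x+u)\,\Lambda_\kappa(x+u,x+v)=\omega(\kappa+x;u,v)\,\Lambda_\kappa(x,x+v).\tag{1}$$

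Let $\mathcal L^q$ be the Bochner space $L^q(X;\mathcal A)$, with norm $\|\cdot\|_q$, and write its elements as $k(\kappa;v)$. For $k,l\in\mathcal L^1$ put
$$[\pi_\kappa(k)\phi](x)=\int k(\kappa+x;v)\,\Lambda_\kappa(x,x+v)\,\phi(x+v)\,dv,\tag{2}$$
$$(kl)(\kappa;v)=\int k(\kappa;u)\,l(\kappa+u;v-u)\,\omega(\kappa;u,v)\,du,\tag{3}$$
and $k^*(\kappa;v)=\overline{k(\kappa+v;-v)}$. Then $\mathcal L^1$ is a Banach $*$-algebra, and by (1) each $\pi_\kappa$ is a contractive $*$-representation on $L^2(X)$. An integral operator vanishes exactly when its kernel does, so
$$\pi_\kappa(k)=0\iff k(\cdot\,;v)=0\text{ on }F_\kappa\text{ for almost every }v.\tag{4}$$
In particular, $\pi_0$ is injective on $\mathcal L^1$.

The *twisted crossed product* $\mathfrak C$ is the enveloping $C^*$-algebra of $\mathcal L^1$, so each $\pi_\kappa$ extends to it. We use nothing about $\mathfrak C$ beyond this definition.

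**Theorem.** *Each $H_\kappa$ is essentially self-adjoint on $\mathcal S$. The closures, again denoted $H_\kappa$, have the following properties.*

**(A) Affiliation.** *There is a $*$-morphism $\Phi:C_0(\mathbb R)\to\mathfrak C$ with $\pi_\kappa(\Phi(\eta))=\eta(H_\kappa)$ for all $\kappa$ and $\eta$. If $z\notin\mathbb R$ and $\eta_z(t)=(t-z)^{-1}$, then $\Phi(\eta_z)\in\mathcal L^1$.*

**(B) Essential spectrum.** *If $\Omega_\infty=\bigcup_\nu F_{\kappa_\nu}$, then*
$$\sigma_{\rm ess}(H_0)=\overline{\bigcup_\nu\sigma(H_{\kappa_\nu})}=\bigcup_\nu\sigma(H_{\kappa_\nu}).$$

**(C) Non-propagation.** *Let $\kappa\in\Omega_\infty$, and let $\eta\in C_0(\mathbb R)$ vanish on $\sigma(H_\kappa)$. For every $\varepsilon>0$ there is a neighbourhood $W$ of $F_\kappa$ in $\Omega$ such that*
$$\|\mathbf 1_{W\cap X}\,e^{-itH_0}\eta(H_0)\|\le\varepsilon\qquad\text{for all }t\in\mathbb R.$$

This contains Theorems 1.8, 1.11, 1.12 and Corollaries 1.9, 1.10 of [MPR], in the arXiv numbering. The notation translates as follows.

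*Gauge.* Any continuous vector potential for $B(\kappa+\cdot)$ equals $A_\kappa+\nabla\varphi$ with $\varphi\in C^1$. Using it conjugates $H_\kappa$ and $\pi_\kappa$ by $e^{i\varphi}$, which does not affect (A)–(C).

*Symbols.* The isometric $*$-isomorphism $k\mapsto k(\kappa-v/2;v)$ carries $\mathcal L^1$ to the $L^1$-algebra of [MPR]. A Fourier transform in $v$ then gives their algebra of symbols.

*Moyal identities.* Quantization identifies tempered symbols with continuous maps $\mathcal S\to\mathcal S'$, and the Moyal product $\circ$ with composition [MP]. The identities $(h+V-z)\circ\Phi(\eta_z)=1=\Phi(\eta_z)\circ(h+V-z)$ of [MPR] therefore say that $\pi_0(\Phi(\eta_z))$ inverts $\mathrm{Op}_0(h)+V-z$ on both sides, on test functions. This follows from (A), because the closure $H_0$ is a restriction of $\mathrm{Op}_0(h)+V:L^2\to\mathcal S'$. Also by (A), the domain of $H_0$ is the range of $\pi_0(\Phi(\eta_z))$.

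## 2. Earlier proofs and what is new

**Earlier proofs.** In [MPR], affiliation is proved by estimating a $4N$-dimensional oscillatory integral in the magnetic Moyal algebra. The spectral results then use the structure theory of twisted crossed products [PR, MPR0]: exactness, intersections of ideals, faithfulness of the Schrödinger representations on the $C^*$-completions, and the identification of the compact operators.

Lein, Măntoiu and Richard [LMR] allow $x$-dependent symbols, which we do not treat. They obtain affiliation from the magnetic calculus and the Beals-type criterion of [IMP], and alternatively by extending the argument of [MPR]. Their spectral step again uses crossed products. Cornean, Helffer and Purice [CHP] shorten the calculus and the Beals criterion using Gabor frames.

Măntoiu and Nistor [MN] prove analogues of (B), without the closure, and of (C) for elements of twisted groupoid $C^*$-algebras. Limit-operator theory also gives formulas without closure [LiS, G, HS]. To apply either theory here, one must first place the resolvent in the relevant algebra. For $h(p)=|p|^2$ there are direct localization arguments [HM, LaS].

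**What is new.** Our contribution is the proof, which makes two simplifications.

1. One Fourier expansion of the flux factor reduces the parametrix to the scalar identity (8). This replaces the Moyal calculus by absolutely convergent integrals.
2. One kernel estimate, Proposition 3, replaces all the structure theory. Parts (B) and (C) follow from the continuity in $\kappa$ of the $L^2$ and $L^\infty$ norms of the kernel. Its $L^1$ norm removes the closure in (B).

Proposition 3 also gives the $\mathcal L^1$ assertion in (A), which needs an argument in any case. The arXiv version of [MPR] reaches all nonreal $z$ through the bound $\|\Phi(\eta_z)\|_1\le|\operatorname{Im}z|^{-1}$. That bound holds for the $C^*$-norm but can fail for the $L^1$-norm: for $N=1$, $h=p^2$, $V=0$ and $z=i$, the left side is $\sqrt2$.

**Borrowed ideas.** Correcting the free resolvent by the magnetic phase and summing a Neumann series follows [N, MPR]. Separating variables by Fourier expansion is a classical device [CM]. Smooth functional calculus through polynomial growth of $e^{it\rho}$ is due to Dixmier [D]; Flores [F] develops it for continuous compactly supported elements of twisted convolution algebras. Our growth estimate uses commutators as in [JN] and the factorization $L^1\to L^2\to L^\infty$ as in [Si]. The final maximum argument is related to the $\ell^\infty$ methods of [CL]. No result from these works is assumed below.

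## 3. One resolvent

Put $\check f(v)=(2\pi)^{-N}\int e^{-ip\cdot v}f(p)\,dp$, so that $[f(D)\psi](x)=\int\check f(v)\psi(x+v)\,dv$. We measure symbols using a fixed number of derivatives:
$$\|f\|_{(t)}=\max_{|\alpha|\le N+1}\sup_p\,\langle p\rangle^{|\alpha|-t}|\partial^\alpha f(p)|.$$
We begin with a standard estimate.

**Lemma 1.** *If $1\le q<\infty$ and $\varepsilon>N(1-1/q)$, then $\|\check f\|_{L^q}\le C\|f\|_{(-\varepsilon)}$.*

*Proof.* A dyadic partition of unity gives $f(p)=\sum_{j\ge0}2^{-j\varepsilon}f_j(2^{-j}p)$, where $f_j$ is supported in $|p|\le2$ and $\|f_j\|_{C^{N+1}}\le C\|f\|_{(-\varepsilon)}$. Thus $|\check f_j(v)|\le C\|f\|_{(-\varepsilon)}\langle v\rangle^{-N-1}$. The $j$th term of $\check f(v)=\sum_j2^{j(N-\varepsilon)}\check f_j(2^jv)$ has $L^q$-norm at most $C\|f\|_{(-\varepsilon)}2^{j(N-\varepsilon-N/q)}$, which is summable. ∎

If $f$ is a symbol of negative order, applying the lemma to its derivatives shows that $\langle v\rangle^n\check f\in L^1$ for every $n$. Writing $h=\langle p\rangle^{2j}f$ with an integer $j>s/2$, we have
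$$[\mathrm{Op}_\kappa(h)\phi](x)=\int\check f(v)\,(1-\Delta_v)^j\big[\Lambda_\kappa(x,x+v)\phi(x+v)\big]\,dv.$$
Differentiation under the integral, with $\langle x\rangle\le2\langle x+v\rangle\langle v\rangle$, shows that $\mathrm{Op}_\kappa(h)$ maps $\mathcal S$ continuously into itself. It is symmetric because its distribution kernel $\Lambda_\kappa(x,y)\check h(y-x)$ is Hermitian.

Let $w(v)=(1+|v|)^{N+1}$ and $\mathcal L^q_w=\{k:wk\in\mathcal L^q\}$. The product (3) is dominated by the ordinary convolution of the $\mathcal A$-norms, and $w(u+v)\le w(u)w(v)$. Hence Young's inequalities hold in the spaces $\mathcal L^q$ and $\mathcal L^q_w$. In particular, $\mathcal L^1_w$ is a Banach algebra. We adjoin a unit $1$ when needed.

**Proposition 2.** *Each $H_\kappa$ is essentially self-adjoint on $\mathcal S$. There are $a>0$, an integer $m\ge1$ and $\rho=\rho^*\in\mathcal L^1_w$ such that $\rho^m\in\mathcal L^2_w$ and*
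$$(H_\kappa+a)^{-1}=\pi_\kappa(\rho)\qquad\text{for all }\kappa\in\Omega.$$

*Proof.* Throughout, $a$ is large and constants do not depend on $a$.

**Step 1: scalar estimates.** Put
$$r=(h+a)^{-1},\qquad d_\xi(p)=r(p)\big(h(p+\xi)-h(p)\big),\qquad\theta=\frac1{s+1}.$$
Ellipticity gives $h+a\ge c'(\langle p\rangle^s+a)\ge c'a^\theta\langle p\rangle^{s-\theta s}$. The chain rule then gives $|\partial^\alpha r|\le C_\alpha\langle p\rangle^{-|\alpha|}r$. Therefore
$$\|\partial^\beta r\|_{(\theta s-s)}\le C_\beta a^{-\theta}\qquad\text{for all }\beta.\tag{5}$$

For $f\in S^s$, write $f(p+\xi)-f(p)=\int_0^1\xi\cdot\nabla f(p+t\xi)\,dt$. Peetre's inequality $\langle p+\xi\rangle^\tau\le2^{|\tau|}\langle p\rangle^\tau\langle\xi\rangle^{|\tau|}$ yields
$$\|f(\cdot+\xi)-f\|_{(s-1)}\le C_f\langle\xi\rangle^M,\qquad M=s+N+3.$$
This applies to every derivative of $h$, with the same $M$. Since $\theta s-1=-\theta$, Leibniz' rule gives $\|\partial^\beta d_\xi\|_{(-\theta)}\le C_\beta a^{-\theta}\langle\xi\rangle^M$. By Lemma 1,
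$$\|\langle v\rangle^n\check d_\xi\|_{L^1}\le C_na^{-\theta}\langle\xi\rangle^M\qquad\text{for all }n,\tag{6}$$
with $M$ independent of $n$.

**Step 2: expansion of the flux factor.** Fix a real even $\chi\in C_c^\infty(X)$ with $\chi(0)=1$. Fourier inversion in $u$ gives
$$\chi(u)\,\omega(\kappa;u,v)=\int e^{-i\xi\cdot u}c(\kappa;\xi,v)\,d\xi.$$
By integration by parts, for every $K$ and $\beta$ there are $C$ and $n$ with
$$\|\partial_v^\beta c(\cdot\,;\xi,v)\|_{\mathcal A}\le C\langle\xi\rangle^{-K}\langle v\rangle^n.\tag{7}$$
Define the parametrix $g$, which does not depend on $\kappa$, and the error $\gamma$ by
$$g(v)=\chi(v)\check r(v),\qquad\gamma(\kappa;v)=g(v)V(\kappa+v)+\int c(\kappa;\xi,v)\,e^{-i\xi\cdot v}\,\check d_\xi(v)\,d\xi.$$
By (5) and Lemma 1, $\|wg\|_1\le Ca^{-\theta}$. Now use (7) with $K>M+N$, and then (6) with $n+N+1$ in place of $n$. This shows that the $\xi$-integral converges absolutely in $\mathcal L^1_w$ and that $\|w\gamma\|_1\le Ca^{-\theta}$. Fix $a$ so large that $\|w\gamma\|_1<1$.

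**Step 3: the parametrix identity.** From the scalar identity
$$r(p-\xi)\,\big(h(p)+a\big)=1+d_\xi(p-\xi)\tag{8}$$
we shall deduce
$$\pi_\kappa(g)(H_\kappa+a)=1+\pi_\kappa(\gamma)\qquad\text{on }\mathcal S.\tag{9}$$
Fix $\kappa$, $x$ and $\phi\in\mathcal S$, and put
$$\psi(v)=\Lambda_\kappa(x,x+v)\phi(x+v),\qquad\psi_\xi(v)=c(\kappa+x;\xi,v)\psi(v).$$
By (7), every Schwartz seminorm of $\psi_\xi$ decreases rapidly in $\xi$. Since $\check r\in L^1$, Fubini's theorem applies below. Using (1), the expansion and (8), we get
$$\begin{aligned}
[\pi_\kappa(g)\mathrm{Op}_\kappa(h+a)\phi](x)
&=\int\check r(u)\chi(u)\,\big[(h(D)+a)\big(\omega(\kappa+x;u,\cdot)\psi\big)\big](u)\,du\\
&=\iint\check r(u)e^{-i\xi\cdot u}\,\big[(h(D)+a)\psi_\xi\big](u)\,du\,d\xi\\
&=\int\big[r(D-\xi)(h(D)+a)\psi_\xi\big](0)\,d\xi\\
&=\int\psi_\xi(0)\,d\xi+\iint e^{-i\xi\cdot v}\check d_\xi(v)\psi_\xi(v)\,dv\,d\xi.
\end{aligned}$$
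The first term is $\chi(0)\omega(\kappa+x;0,0)\psi(0)=\phi(x)$. The second term and the contribution $\int g(v)V(\kappa+x+v)\psi(v)\,dv$ of the potential add up to $[\pi_\kappa(\gamma)\phi](x)$. This proves (9).

**Step 4: inversion.** Put $\rho=(1+\gamma)^{-1}g\in\mathcal L^1_w$. By (9), $\pi_\kappa(\rho)$ is a bounded left inverse of $H_\kappa+a$ on $\mathcal S$.

The operator $\pi_\kappa(g)$ is self-adjoint, and it preserves $\mathcal S$ by differentiation in (2). Taking adjoints in (9) therefore gives
$$(H_\kappa+a)\pi_\kappa(g)=1+\pi_\kappa(\gamma)^*\qquad\text{on }\mathcal S.$$
The right side is invertible on $L^2$, so $(H_\kappa+a)\mathcal S$ is dense. The closure of $H_\kappa+a$ is thus symmetric and surjective, hence self-adjoint, and its inverse is $\pi_\kappa(\rho)$. Injectivity of $\pi_0$ gives $\rho=\rho^*$.

Finally, let $1-1/q=1/(2m)$ with $m$ large. By (5) and Lemma 1, $g\in\mathcal L^q_w$. Young's inequality gives $\rho\in\mathcal L^q_w$, and then $\rho^m\in\mathcal L^2_w$. ∎

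## 4. Smooth functions of the operator, and the proof of (A)

For $\eta\in C_0(\mathbb R)$ put $\tilde\eta(y)=\eta(y^{-1}-a)$ and $\tilde\eta(0)=0$. This function is continuous on $\mathbb R$, so the continuous functional calculus defines a $*$-morphism
$$\Phi(\eta)=\tilde\eta(\rho)\in\mathfrak C.$$
By Proposition 2, $\pi_\kappa(\Phi(\eta))=\eta(H_\kappa)$. The next proposition completes the proof of (A).

**Proposition 3.** *If $\eta\in C_c^\infty(\mathbb R)$, then $\Phi(\eta)$ is an element $k_\eta$ of $\mathcal L^1$ which is continuous on $\Omega\times X$ and satisfies*
$$|k_\eta(\kappa;v)|\le C_\eta/w(v).\tag{10}$$
*Moreover, $\Phi(\eta_z)\in\mathcal L^1$ for every $z\notin\mathbb R$.*

*Proof.* For $l\in\mathbb C1+\mathcal L^1$ write $\|l\|_*=\sup_\kappa\|\pi_\kappa(l)\|$. If $b_1,b_2\in\mathcal L^1\cap\mathcal L^2$, then $b_1lb_2$ is continuous on $\Omega\times X$ and
$$\sup|b_1lb_2|\le\|b_1\|_2\,\|l\|_*\,\|b_2\|_2.\tag{11}$$
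Indeed, $lb_2\in\mathcal L^2$, and a product of two elements of $\mathcal L^2$ lies in $C_0(X;\mathcal A)$, by Cauchy–Schwarz and the density of $C_c(X;\mathcal A)$. By (2), the maps $\pi_\kappa(b_2):L^1\to L^2$ and $\pi_\kappa(b_1):L^2\to L^\infty$ have norms at most $\|b_2\|_2$ and $\|b_1\|_2$. A continuous integral kernel is bounded by the $L^1\to L^\infty$ norm of its operator. Applied to $\pi_\kappa(b_1lb_2)$, this gives (11).

Let $U_t=e^{it\rho}\in\mathbb C1+\mathcal L^1_w$. Each $\pi_\kappa(U_t)$ is unitary, so $\|U_t\|_*=1$. Put $(\delta_jk)(\kappa;v)=v_jk(\kappa;v)$ and $\delta_j1=0$. Since $v_j=u_j+(v-u)_j$, the $\delta_j$ are derivations for the product (3). Differentiating $(\delta_jU_\tau)U_{t-\tau}$ in $\tau$ gives Duhamel's formula
$$\delta_jU_t=i\int_0^tU_\tau\,(\delta_j\rho)\,U_{t-\tau}\,d\tau.$$
The weight $w$ allows $N$ further derivations to be applied under the integral. Leibniz' rule and induction on $|\alpha|$ give
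$$\|\delta^\alpha U_t\|_*\le C\langle t\rangle^{|\alpha|},\qquad|\alpha|\le N+1.$$
For these $\alpha$ we also have $\delta^\alpha(\rho^m)\in\mathcal L^1\cap\mathcal L^2$. Expand $\delta^\alpha(\rho^mU_t\rho^m)$ by Leibniz' rule and apply (11) to each term. The result is
$$|(\rho^mU_t\rho^m)(\kappa;v)|\le C\langle t\rangle^{N+1}/w(v).$$

For $f\in C_c^\infty(\mathbb R)$, write $f(y)=\int\check f(t)e^{ity}\,dt$ with $\check f$ rapidly decreasing. In $\mathfrak C$ we have
$$\rho^{2m}f(\rho)=\int\check f(t)\,\rho^mU_t\rho^m\,dt.$$
By the last estimate, this integral converges both in $\mathcal L^1$ and uniformly. It is therefore a continuous kernel bounded by $C_f/w$.

Now let $\eta\in C_c^\infty(\mathbb R)$ or $\eta=\eta_z$. In both cases $\tilde\eta$ is smooth on $\mathbb R$: in the first it vanishes near $0$, and in the second it equals $y/(1-(z+a)y)$. By Taylor's formula and a cutoff,
$$\tilde\eta(y)=P(y)+y^{2m}f(y)\qquad\text{for }|y|\le\|\rho\|_1,$$
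where $f\in C_c^\infty(\mathbb R)$ and $P$ is a polynomial with $P(0)=0$. In the first case $P=0$. Both assertions follow from $\Phi(\eta)=P(\rho)+\rho^{2m}f(\rho)$. ∎

## 5. Proofs of (B) and (C)

For $\eta\in C_c^\infty(\mathbb R)$ and $1\le q\le\infty$, put
$$n_{\eta,q}(\kappa)=\|k_\eta(\kappa;\cdot)\|_{L^q(X)}.$$
The function $k_\eta(\kappa;\cdot)$ depends continuously on $\kappa$, uniformly on compact sets, and (10) controls its tail. Hence $n_{\eta,q}\in C(\Omega)=\mathcal A$. Also, by (4),
$$\eta=0\text{ on }\sigma(H_\kappa)\iff k_\eta=0\text{ on }F_\kappa\times X.\tag{12}$$

For $\tau>0$ consider the open set $W_\tau=\{n_{\eta,\infty}<\tau\}\subset\Omega$. By (2), (10), Young's inequality and dominated convergence,
$$\|\mathbf 1_{W_\tau\cap X}\,\eta(H_0)\|\le\int\min\{\tau,\,C_\eta/w(v)\}\,dv\longrightarrow0\qquad(\tau\to0).\tag{13}$$

### Proof of (C)

The function $\eta$ is a uniform limit of functions in $C_c^\infty(\mathbb R\setminus\sigma(H_\kappa))$, so we may assume that it is one of them. By (12), each $W_\tau$ is then a neighbourhood of $F_\kappa$. Apply (13), and note that the unitary $e^{-itH_0}$ commutes with $\eta(H_0)$. The estimate persists for all smaller neighbourhoods. ∎

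### Proof of (B)

If $\kappa'\in F_\kappa$, then $F_{\kappa'}\subset F_\kappa$, so $\sigma(H_{\kappa'})\subset\sigma(H_\kappa)$ by (12). The union in (B) therefore equals
$$\Sigma=\bigcup_{\kappa\in\Omega_\infty}\sigma(H_\kappa).$$
Fix $\lambda\in\mathbb R$, and let $\mathcal E$ be the set of functions in $C_c^\infty(\mathbb R)$ that equal $1$ near $\lambda$.

**If $\lambda\notin\sigma_{\rm ess}(H_0)$, then $\lambda\notin\Sigma$.** Choose $\eta\in\mathcal E$ such that $\eta(H_0)$ has finite rank. Its Hilbert–Schmidt norm satisfies
$$\int_Xn_{\eta,2}(x)^2\,dx=\|\eta(H_0)\|_{\rm HS}^2<\infty.$$
The integrand belongs to $\mathcal A$, and a uniformly continuous integrable function tends to zero at infinity. So $k_\eta=0$ on $\Omega_\infty\times X$, and (12) gives $\lambda\notin\Sigma$.

**If $\lambda\in\sigma_{\rm ess}(H_0)$, then $\lambda\in\overline\Sigma$.** We claim that
$$k_\eta\not\equiv0\text{ on }\Omega_\infty\times X\qquad\text{for every }\eta\in\mathcal E.\tag{14}$$
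If this failed for some $\eta$, each $\Omega\setminus W_\tau$ would be a compact subset of $X$. Then $\mathbf 1_{X\setminus W_\tau}\eta(H_0)$ would be Hilbert–Schmidt by (10), and $\eta(H_0)$ would be compact by (13). This contradicts $\lambda\in\sigma_{\rm ess}(H_0)$.

By (14) and (12), no $\eta\in\mathcal E$ vanishes on $\Sigma$, so $\lambda\in\overline\Sigma$. Since the essential spectrum is closed, we have proved $\sigma_{\rm ess}(H_0)=\overline\Sigma$. This is the formula of [MPR].

**The closure is unnecessary.** Let $\lambda\in\sigma_{\rm ess}(H_0)$. Given $\zeta_1,\dots,\zeta_J\in\mathcal E$, choose $\eta\in\mathcal E$ with $\zeta_j\eta=\eta$ for all $j$. By (10) and (14), $|k_\eta|$ attains a maximum $\mu>0$ on $\Omega_\infty\times X$, say at $(\kappa,v)$.

The identity $k_\eta=k_{\zeta_j}k_\eta$ holds everywhere, since both sides are continuous. As $\Omega_\infty$ is invariant, (3) gives
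$$\mu\le\int|k_{\zeta_j}(\kappa;u)|\,|k_\eta(\kappa+u;v-u)|\,du\le\mu\,n_{\zeta_j,1}(\kappa)\qquad(j=1,\dots,J).$$
Thus the compact sets $\{\kappa\in\Omega_\infty:n_{\zeta,1}(\kappa)\ge1\}$, $\zeta\in\mathcal E$, have the finite intersection property. Let $\kappa$ be a common point. By (12), no $\zeta\in\mathcal E$ vanishes on the closed set $\sigma(H_\kappa)$. Hence $\lambda\in\sigma(H_\kappa)\subset\Sigma$. ∎
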